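\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\an}{\mathrm{an}}

\begin{document}
\title[Lifting divisors over an arbitrary complete field]{Lifting divisors on a chain of loops over an arbitrary complete field}
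\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every complete valued field $K$, we determine the chains of loops on which each rational divisor class lifts, with the same rank, to each totally split curve over $K$ with that skeleton. In particular, the lifting theorem that Cartwright, Jensen, and Payne proved for infinite residue fields holds as soon as the residue field has at least four elements, whatever the genus, degree, and rank. This bound is sharp. For the residue fields $\FF_2$ and $\FF_3$, we characterize the classes on a Brill-Noether general chain that lift by a parity condition on Young tableaux.
\end{abstract}

\maketitle

\section{Introduction}

Cools, Draisma, Payne, and Robeva conjectured that every divisor on a generic chain of loops lifts, without loss of rank, to any curve over a discretely valued field that has this chain as the dual graph of a strongly semistable regular model \cite[Conj.~1.5]{CDPR12}. Cartwright, Jensen, and Payne proved this for complete fields with infinite residue field, and observed that it fails over $\FF_3((t))$ \cite[Thm.~1.1 and Ex.~1.3]{CJP15}. Their theorem does not apply to any local field, such as $\QQ_p$. We settle the question over all complete fields and for all edge lengths.

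Let $K$ be complete with respect to a nontrivial real valuation, with value group $\Lambda$ and residue field $k$. Let $\Gamma$ be a chain of $g\geq 2$ loops $\gamma_1,\ldots,\gamma_g$, as in Figure~\ref{Fig:Chain}. The loop $\gamma_i$ consists of a top edge of length $\ell_i$ and a bottom edge of length $m_i$ joining $v_i$ to $w_i$, and we set $L_i=\ell_i+m_i$. The closed bridge $\beta_i=[w_i,v_{i+1}]$ has length $|\beta_i|\geq 0$. A smooth projective curve $C$ over $K$ is \emph{totally split with skeleton $\Gamma$} if it has a semistable model with metrized dual graph $\Gamma$ whose special fiber consists of copies of $\PP^1_k$, one for each of the vertices $v_i,w_i$, meeting in $k$-rational nodes. A divisor class on $\Gamma$ is \emph{rational} if it contains a divisor supported on points whose distances to the vertices lie in $\Lambda$. A \emph{lift} of such a class is a divisor class on $C$, defined over $K$, that tropicalizes to it.

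\begin{figure}[h]
\begin{tikzpicture}
\draw (0,0) circle (0.6);
\draw (3.6,0) circle (0.6);
\draw (6.4,0) circle (0.6);
\draw (10,0) circle (0.6);
\draw (0.6,0)--(1.3,0);
\draw (2.3,0)--(3,0);
\draw (4.2,0)--(5.8,0);
\draw (7,0)--(7.7,0);
\draw (8.7,0)--(9.4,0);
\node at (1.8,0) {$\cdots$};
\node at (8.2,0) {$\cdots$};
\foreach \x in {-0.6,0.6,3,4.2,5.8,7,9.4,10.6} \fill (\x,0) circle (0.06);
\node at (-0.9,0) {\footnotesize $v_1$};
\node at (2.75,-0.25) {\footnotesize $v_i$};
\node at (4.45,-0.25) {\footnotesize $w_i$};
\node at (5.45,-0.25) {\footnotesize $v_{i+1}$};
\node at (10.95,0) {\footnotesize $w_g$};
\node at (5,0.25) {\footnotesize $\beta_i$};
\node at (3.6,0.85) {\footnotesize $\ell_i$};
\node at (3.6,-0.85) {\footnotesize $m_i$};
\end{tikzpicture}
\caption{The chain of loops $\Gamma$. A bridge of length zero is a single vertex of valence four.}
\label{Fig:Chain}
\end{figure}

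Two conditions on $\Gamma$ enter the answer. Let $\tau_i\in\{2,3,\ldots,\infty\}$ be the order of $m_i$ in $\RR/L_i\ZZ$. Pflueger proved that $\Gamma$ is \emph{Brill-Noether general}, meaning that all of the loci $W^r_d(\Gamma)$ have the expected dimension, exactly when
\begin{equation}\label{Eq:General}
\tau_i>\min\{i,\,g+1-i\}\quad\text{for all } i
\end{equation}
\cite[Thm.~1.1]{Pfl17}. The generic chains of \cite{CDPR12,CJP15} are those with $\tau_i>2g-2$ for all $i$.

Next, call a bridge \emph{pointless} if no point of $C(K)$ retracts to it. This depends only on $K$ and $\Gamma$. Indeed, $C(K)$ reaches a vertex exactly when its valence is at most $|k|$, and it reaches an interior point of an edge exactly when that point is rational. So $\beta_i$ is pointless in just two cases:
\begin{itemize}
\item $k=\FF_3$ and $|\beta_i|=0$;
\item $k=\FF_2$, the valuation is discrete, and $|\beta_i|$ generates $\Lambda$.
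\end{itemize}
Bridges of length zero do not occur when $k=\FF_2$, since $\PP^1(\FF_2)$ has only three points.

\begin{theorem}\label{Thm:Main}
Let $K$ be any complete valued field, and let $\Gamma$ be a chain of loops that is the skeleton of some totally split curve over $K$. The following are equivalent.
\begin{enumerate}
\item For every totally split curve $C$ over $K$ with skeleton $\Gamma$, every rational divisor class on $\Gamma$ has a lift of the same rank to $C$.
\item The graph $\Gamma$ is Brill-Noether general and has no pointless bridge.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor:Four}
Suppose $|k|\geq 4$, and let $C$ be a totally split curve whose skeleton is a Brill-Noether general chain of loops, for instance a generic one. Then every rational divisor class on the skeleton has a lift of the same rank to $C$.
\end{corollary}

\noindent All bridges in \cite{CDPR12} have length zero. Thus, over a complete field, the lifts conjectured there always exist if and only if $k\neq\FF_3$, the case $k=\FF_2$ being vacuous.

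\begin{remark}
Since \cite{CJP15}, He has lifted divisors with imposed ramification on a generic chain \cite{He18}, and divisors of rank one on certain chains with up to three edges between adjacent vertices \cite{He19}. Jensen and Ranganathan lifted certain divisors on chains with uniform torsion to curves of fixed gonality \cite{JR21}. These results assume that the residue field is infinite, or allow the ground field to be enlarged. For graphs built from matroids, Cartwright showed that liftability can depend on the arithmetic of the residue field in an essentially arbitrary way \cite{Car15}.
\end{remark}

When there are pointless bridges, we can still say exactly which classes lift. A divisor $D$ of degree $d$ is equivalent to $\zeta_1+\cdots+\zeta_g+(d-g)w_g$ for unique points $\zeta_i\in\gamma_i$ \cite[Lem.~3.3]{Pfl17}. For $n\in\ZZ$, set
\[
S_n=S_n(D)=\{\,i \mid \zeta_i\sim (n+1)w_i-nv_i\,\}.
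\]
Fix $r\geq 0$ such that $s=g-d+r$ is positive. A \emph{box} is a pair $x=(a,b)$ with $0\leq a\leq r$ and $0\leq b<s$, and its \emph{content} is $c(x)=b-a$. A \emph{tableau} for $(D,r)$ is a function $T$ from boxes to $\{1,\ldots,g\}$, strictly increasing in $a$ and in $b$, such that $T(x)\in S_{c(x)}$ for all $x$. A \emph{run} of a set $I\subseteq\{1,\ldots,g\}$ is a maximal interval $\{i,\ldots,j\}\subseteq I$ such that $\beta_i,\ldots,\beta_{j-1}$ are pointless. It is even or odd according to its number of elements. We say that $T$ is \emph{odd} if each entry $T(x)$ lies in an odd run of $S_{c(x)}$.

\begin{theorem}\label{Thm:Criterion}
Let $C$ be a totally split curve over $K$ whose skeleton $\Gamma$ is a Brill-Noether general chain of loops. Let $[D]$ be a rational class of degree $d$, and suppose $r\geq 0$ and $g-d+r>0$. The following are equivalent.
\begin{enumerate}
\item The class $[D]$ has a lift of rank at least $r$.
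\item The class $[D]$ has a lift of rank exactly $r$ that is a smooth point of $W^r_d(C)$.
\item There is an odd tableau for $(D,r)$.
\end{enumerate}
\end{theorem}

\noindent In particular, the image of $W^r_d(C)(K)$ in $\Pic_d(\Gamma)$ does not depend on the choice of $C$.

\begin{example}
Suppose $\Gamma$ is generic and all of its bridges are pointless. Write $(n_1,\ldots,n_g)$ for the class of degree $g-1$ with $i\in S_{n_i}$ for all $i$. In genus $5$, the class $(0,1,1,-1,0)$ has rank $1$ but has no lift of rank $1$, because $S_1=\{2,3\}$ is an even run. In genus $6$, the class $(0,1,1,1,-1,0)$ has rank $1$ and does have a lift of rank $1$.
\end{example}

Here is an outline of the proofs. The obstruction comes from following the zeros of sections along the chain. Two adjacent loops in the same run can contribute to the rank only if some section has a single zero on the pair. That zero would be a $K$-point retracting to the bridge between them.

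For existence, we follow \cite{CJP15} in using translates of the theta divisor as local equations for $W^r_d(C)$ and finishing with Hensel's Lemma. The argument there takes a $k$-point in an unspecified dense open subset of a torus, which is why $k$ must be infinite. We instead compute the reductions of the local equations from the Schottky uniformization of $C$. They factor into explicit polynomials in disjoint sets of variables, each of degree at most one in every variable, and this gives a bound on $|k|$ that is independent of the genus. When $k=\FF_2$ the torus has only one $k$-point, and we expand the theta function to higher order around it. Our equations cut out $W^r_d(C)$ exactly, so the proof needs no intersection numbers and does not rely on \cite[Thm.~1.1]{CJP15}.

\begin{remark}
In Corollary~\ref{Cor:Four} and Theorem~\ref{Thm:Criterion}, it is enough for $K$ to be Henselian. Indeed, our lifts over the completion $\widehat K$ are smooth points, the $K$-points of a smooth variety are then dense in its $\widehat K$-points, and the fibers of tropicalization on $\Pic_d(C)(\widehat K)$ are open. Some such hypothesis is needed. Take a totally split curve $y^2=f(x)$ of genus $2$ over $\QQ_5$ with skeleton $\Gamma$, and approximate $f$ by a negative definite sextic in $\QQ[x]$. The new curve has the same reduction at $5$ and has no $\QQ$-points, so the class of a vertex has no effective lift over $\QQ$.
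\end{remark}

\section{Special divisors on the chain of loops}

In this section we recall the classification of special divisors on $\Gamma$, and then prove that an odd tableau is necessary for lifting. The edge lengths are arbitrary unless stated otherwise. Throughout, $C$ is totally split with skeleton $\Gamma$, and we fix points $P,Q\in C(K)$ retracting to the two-valent vertices $v_1$ and $w_g$.

\subsection{Classification by tableaux}

Let $\phi_i\colon\Gamma\to\RR/L_i\ZZ$ be the retraction onto $\gamma_i$, followed by the isometry that takes the bottom edge to $[0,m_i]$ and $w_i$ to $0$. Thus $\phi_i=m_i$ to the left of $\gamma_i$ and $\phi_i=0$ to the right, and
\begin{equation}\label{Eq:Bridge}
\beta_i=\{\zeta\in\Gamma\mid \phi_i(\zeta)=0 \text{ and } \phi_{i+1}(\zeta)=m_{i+1}\}.
\end{equation}
Extended linearly, the $\phi_i$ are the coordinates of the tropical Abel-Jacobi map. Put $\xi_i(D)=\phi_i(D)-(i-1)m_i$, which equals $\phi_i(\zeta_i)$. The $\xi_i$ identify $\Pic_d(\Gamma)$ with $\prod\RR/L_i\ZZ$ and the rational classes with $\prod\Lambda/L_i\ZZ$, and
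\[
S_n=\{\,i\mid \xi_i(D)+nm_i=0\,\}.
\]
Since $0<m_i<L_i$, the sets $S_n$ and $S_{n+1}$ are disjoint. We use this repeatedly.

\begin{proposition}[{\cite[Thm.~1.4 and Cor.~3.8]{Pfl17}}]\label{Prop:Tableaux}
Suppose $r\geq 0$ and $g-d+r>0$. Then $D$ has rank at least $r$ if and only if there is a tableau for $(D,r)$. If $\Gamma$ is Brill-Noether general, then every tableau is injective.
\end{proposition}

Given a tableau $T$, say that a box $x=(a,b)$ is \emph{near} $i$ if both of the following hold:
\begin{itemize}
\item $x=(0,0)$, or one of the boxes $(a-1,b)$, $(a,b-1)$ has entry less than $i$;
\item $x=(r,s-1)$, or one of the boxes $(a+1,b)$, $(a,b+1)$ has entry greater than $i$.
\end{itemize}
For example, $x$ is near $T(x)$.

\begin{lemma}\label{Lem:Near}
Suppose $\Gamma$ is Brill-Noether general. If $x$ and $x'$ are near $i$, and $i\in S_{c(x)}\cap S_{c(x')}$, then $c(x)=c(x')$.
\end{lemma}

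\begin{proof}
The boxes with entries less than $i$ form a Young diagram, say with $a_0$ rows and $b_0$ columns. It has at most $i-1$ boxes, since $T$ is injective, so $a_0+b_0\leq i$. A box near $i$ has content in $[-a_0,b_0]$. Hence $|c(x)-c(x')|\leq i$, and symmetrically $|c(x)-c(x')|\leq g+1-i$. Since $(c(x)-c(x'))m_i\in L_i\ZZ$, the lemma follows from \eqref{Eq:General}.
\end{proof}

\subsection{An obstruction to lifting}

Let $\cD$ be a divisor on $C$ whose class lifts $[D]$. Set $U_0=\{P\}$. For $1\leq i\leq g$, let $U_i$ be the set of closed points of $C$ retracting to the component of $\Gamma\smallsetminus\{w_i\}$ that contains $v_1$. For nonzero $f\in H^0(C,\cD)$, define
\[
\lambda_i(f)=i-\deg\big((\cD+\operatorname{div}f)|_{U_i}\big).
\]
These numbers play the role of the lingering lattice paths of \cite{CDPR12}. We refer to the points of $\cD+\operatorname{div} f$ as the zeros of $f$.

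\begin{lemma}\label{Lem:Steps}
Suppose $\lambda_{i-1}(f)\leq n$.
\begin{enumerate}
\item If $i\notin S_n$, then $\lambda_i(f)\leq n$.
\item If $i,i+1\in S_n$ and $\beta_i$ is pointless, then $\lambda_{i+1}(f)\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda_i(f)>n$, then $\lambda_{i-1}(f)=n$ and $f$ has no zeros in $U_i\smallsetminus U_{i-1}$. Hence $\phi_i(D)=(i-1-n)m_i$, which says that $i\in S_n$. This proves (1).

Suppose (2) fails. Neither $i$ nor $i+1$ lies in $S_{n-1}$ or $S_{n+1}$, so (1) forces $\lambda_{i-1}(f)=n$ and $\lambda_{i+1}(f)=n+1$. The zeros of $f$ in $U_{i+1}\smallsetminus U_{i-1}$ then have total degree one, so they consist of a single $K$-point. Its retraction $\zeta$ satisfies
\[
\phi_j(D)=(i-1-n)m_j+\phi_j(\zeta)\quad\text{for } j=i,i+1.
\]
Since $i,i+1\in S_n$, we get $\phi_i(\zeta)=0$ and $\phi_{i+1}(\zeta)=m_{i+1}$. By \eqref{Eq:Bridge}, $\zeta$ lies on the pointless bridge $\beta_i$, a contradiction.
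\end{proof}

For a nonzero $K$-subspace $V\subseteq H^0(C,\cD)$, let $\lambda_i(V)$ be the maximum of $\lambda_i$ on $V\smallsetminus\{0\}$.

\begin{lemma}\label{Lem:Hyperplane}
If $\dim V\geq 2$, then for each $i$ there is a hyperplane $V'\subset V$ with $\lambda_i(V')<\lambda_i(V)$.
\end{lemma}

\begin{proof}
For $i=0$, take the sections whose order at $P$ is not minimal. For $i\geq 1$, let $o_1(f)$ and $o_2(f)$ be the outgoing slopes of $\val f$ at $w_i$ along the two edges of $\gamma_i$. By the slope formula \cite[Thm.~5.15]{BPR13}, the sum $\lambda_i(f)+o_1(f)+o_2(f)$ is independent of $f$.

Scale $f$ by an element of $K^\times$ to have valuation zero at $w_i$. Then $o_1(f)$ and $o_2(f)$ are the orders of its reduction at two nodes. It follows that some element of $V$ minimizes both. Indeed, if $f_1$ minimizes only $o_1$ and $f_2$ minimizes only $o_2$, then after this scaling $f_1+f_2$ minimizes both.

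Now expand the elements of $V$ in Laurent series on a short open annulus adjacent to $w_i$ along the first edge. The term of exponent $o_1(f)$ dominates near $w_i$, so its coefficient is nonzero. Let $V'$ be the kernel of the coefficient of exponent $\min_V o_1$. Then $o_1>\min_V o_1$ on $V'\smallsetminus\{0\}$, as required.
\end{proof}

\begin{proposition}\label{Prop:Necessary}
Suppose $r\geq 0$ and $s=g-d+r>0$. If $[D]$ has a lift of rank at least $r$, then there is an odd tableau for $(D,r)$.
\end{proposition}

\begin{proof}
Choose $V\subseteq H^0(C,\cD)$ of dimension $r+1$. For $0\leq a\leq r$, let $\lambda_{i,a}$ be the minimum of $\lambda_i(V')$ over subspaces $V'\subseteq V$ of codimension $a$. Lemma~\ref{Lem:Steps} holds with $\lambda_{i,a}$ in place of $\lambda_i(f)$, and $\lambda_{i,a}$ is strictly decreasing in $a$ by Lemma~\ref{Lem:Hyperplane}. Since $\lambda_{0,0}\leq 0$ and $\lambda_{g,r}\geq g-d$, we have
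\[
\lambda_{0,a}\leq -a\quad\text{and}\quad\lambda_{g,a}\geq s-a.
\]

Partition $\{1,\ldots,g\}$ into the runs of $S_n$ and the singletons outside $S_n$. An \emph{$n$-cut} is either $0$ or the largest element of one of these parts. For a box $(a,b)$ of content $n$, we have $\lambda_{0,a}\leq n<\lambda_{g,a}$. Define $T(a,b)$ to be the least $n$-cut $i$ with $\lambda_{i,a}>n$, and let $j$ be the preceding $n$-cut. By Lemma~\ref{Lem:Steps}, the part $\{j+1,\ldots,i\}$ is neither a singleton outside $S_n$ nor an even run. So it is an odd run of $S_n$.

This run is disjoint from $S_{n-1}$ and $S_{n+1}$. Hence $j$ is both an $(n-1)$-cut and an $(n+1)$-cut. We have $\lambda_{i,a}>n-1$ and, if $a>0$, also $\lambda_{i,a-1}>n+1$. By Lemma~\ref{Lem:Steps}(1), the same inequalities hold with $j$ in place of $i$. Therefore $T(a,b-1)$ and $T(a-1,b)$, when defined, are at most $j<i$. Thus $T$ is an odd tableau.
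\end{proof}

\section{Theta functions}

We now compute the leading term of the theta function of $C$ on each fiber of tropicalization. The edge lengths are still arbitrary.

Fix $\pi\in K^\times$ as follows, and put $\epsilon=\val\pi$. If $|k|\geq 3$, let $\pi=1$. If $k=\FF_2$ and the valuation is discrete, let $\pi$ be a uniformizer. If $k=\FF_2$ and $\Lambda$ is dense, choose $\pi$ with $0<2\epsilon<|\beta_i|$ for all $i$. In every case, all bridges have length at least $\epsilon$, pointless bridges have length exactly $\epsilon$, and the others have length at least $2\epsilon$. For nonzero elements of a valued extension of $K$, write
\[
z\approx z'\quad\text{if}\quad \val(z/z'-1)>\epsilon.
\]
This equivalence relation respects products. A bar denotes the residue of an integral element.

\subsection{Schottky uniformization}\label{Sec:Schottky}

We use the following standard facts, for which we refer to \cite{Mum72,MD73}, \cite[Ch.~VI]{GvdP80}, and \cite{Lut16}. There is a Schottky group $G\subset \operatorname{PGL}_2(K)$, with domain of discontinuity $\Omega\subset\PP^{1,\an}$, such that $C^{\an}=\Omega/G$. The preimage of $\Gamma$ in $\Omega$ is its universal cover $\widetilde\Gamma$. Each component $\alpha$ of the preimage of $\gamma_i$ is a line, which we call an \emph{axis} of $\gamma_i$. We orient it in the direction of increasing $\phi_i$, from the end $\alpha^-\in\PP^1(K)$ to the end $\alpha^+\in\PP^1(K)$.

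Fix a lift $\Sigma\subset\widetilde\Gamma$ of the path from $v_1$ to $w_g$ along the bottom edges and bridges. Lift $P$ and $Q$ to points of $\Omega(K)$ retracting to the endpoints of $\Sigma$. Let $\alpha_i$ be the axis of $\gamma_i$ that meets $\Sigma$, and let $\sigma_i\in G$ translate forward by $L_i$ along $\alpha_i$. These elements generate $G$. Set
\[
[z,z';\alpha]=\frac{(z-\alpha^+)(z'-\alpha^-)}{(z-\alpha^-)(z'-\alpha^+)},\qquad
u_i(z)=\prod_{\alpha}\,[z,Q;\alpha],\qquad
q_{ij}=\frac{u_i(\sigma_jz)}{u_i(z)},
\]
where the product is over the axes of $\gamma_i$. The product converges, and $q_{ij}=q_{ji}\in K^\times$ is independent of $z$. The Jacobian $\Jac(C)^{\an}$ is the quotient of $\mathbb G_m^{g,\an}$ by the lattice generated by the columns of $(q_{ij})$. Writing $[t]$ for the image of $t\in\mathbb G_m^g$, the class of $z-Q$ is $[u_1(z),\ldots,u_g(z)]$. Here and below, points of $\Omega$ also stand for their images in $C$.

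By Riemann's vanishing theorem for Mumford curves (see \cite[\S VI.3]{GvdP80} and \cite[Ch.~2]{Lut16}), the divisor of
\[
\theta(t)=\sum_{n\in\ZZ^g}\ \prod_i(-t_i)^{n_i}q_{ii}^{n_i(n_i-1)/2}\prod_{i<j}q_{ij}^{n_in_j}
\]
descends to a translate of $W^0_{g-1}(C)$. So there is a class $\kappa$ of degree $g-1$ such that
\begin{equation}\label{Eq:Riemann}
\kappa+[t]\ \text{is effective}\iff\theta(t)=0.
\end{equation}
Both divisors are defined over $K$ and the polarization is principal, so $\kappa$ is defined over $K$.

Put $\mu_i=u_i(P)$. We say that a point of $\Omega(\overline K)$ \emph{lies over} $\gamma_j$ if it retracts to the interior of the edge $\Sigma\cap\alpha_j$.

\begin{lemma}\label{Lem:Periods}
The periods and the functions $u_i$ have the following properties.
\begin{enumerate}
\item We have $\val q_{ii}=L_i$ and $\val\mu_i=m_i$, and $\val u_i(z)$ is congruent modulo $L_i$ to the value of $\phi_i$ at the retraction of $z$.
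\item For $i\neq j$, the period $q_{ij}$ is a unit. Moreover, $\val(q_{i,i+1}-1)=|\beta_i|$, and $\val(q_{ij}-1)>2\epsilon$ if $|i-j|\geq 2$.
\item If $z$ lies over $\gamma_j$, then $u_i(z)\approx 1$ for $i<j$, $u_i(z)\approx\mu_i$ for $i>j$, and $0<\val u_j(z)<m_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a coordinate with $\alpha^+=0$ and $\alpha^-=\infty$, the cross-ratio $[z,z';\alpha]$ is $z/z'$. So its valuation is the signed length of the overlap of $\alpha$ with the path from $z'$ to $z$. If they share at most one point, then $\val([z,z';\alpha]-1)$ is the distance between them. The first observation gives (1) and the last claim in (3).

For (2), write $q_{ij}=\prod_\alpha[\sigma_jz,z;\alpha]$, where $z$ retracts to the interior of an edge of $\alpha_j$. The path from $z$ to $\sigma_jz$ meets $\widetilde\Gamma$ in a segment that goes once around $\gamma_j$. Its distance to each axis of $\gamma_i$ is at least the distance from $\gamma_j$ to $\gamma_i$ in $\Gamma$, which exceeds $2\epsilon$ if $|i-j|\geq 2$. If $|i-j|=1$, the segment meets exactly one lift of the bridge between the two loops. So the length of that bridge is attained by exactly one axis, and all other axes are farther away.

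For (3), if $i<j$ then the path from $z$ to $Q$ has distance greater than $|\beta_i|\geq\epsilon$ from every axis of $\gamma_i$. If $i>j$, argue in the same way with the path from $z$ to $P$.
\end{proof}

\subsection{Leading terms}

Let $z_1,\ldots,z_g$ lie in a complete valued extension of $K$, with $0\leq\val z_i<L_i$, and let $I=\{i\mid\val z_i=0\}$. Put $\psi_i(n)=(-z_i)^nq_{ii}^{n(n-1)/2}$. This has positive valuation unless $n=0$, or $n=1$ and $i\in I$. So $\sum_n\psi_i(n)$ has residue $1$ if $i\notin I$. If $i\in I$, then pairing $n$ with $1-n$ shows that the sum is $1-z_i$ times an element of residue $1$.

We separate the loops by the Mayer expansion of statistical mechanics. Writing $q_{ij}^{n_in_j}=1+(q_{ij}^{n_in_j}-1)$ and expanding gives
\[
\theta(z)=\sum_H\theta_H,\qquad \theta_H=\sum_{n\in\ZZ^g}\prod_i\psi_i(n_i)\prod_{ij\in H}(q_{ij}^{n_in_j}-1),
\]
where $H$ ranges over simple graphs on $\{1,\ldots,g\}$. The sums at the isolated vertices of $H$ factor out. At the other vertices only $n_i\neq 0$ contributes, and $q_{ij}-1$ divides $q_{ij}^{n_in_j}-1$. Therefore
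\begin{equation}\label{Eq:Mayer}
\theta_H=\chi_H\prod_{i\in I\text{ isolated}}(1-z_i)\prod_{ij\in H}(q_{ij}-1),
\end{equation}
where $\chi_H$ is integral and its residue is the product of $-\bar z_i$ over the vertices that are not isolated. In particular, $\bar\chi_H=0$ if some edge has an endpoint outside $I$.

\begin{lemma}\label{Lem:Small}
If $I$ is empty, then $\theta(z)\neq 0$. If $I=\{i\}$ and $\theta(z)=0$, then $z_i\approx 1$.
\end{lemma}

\begin{proof}
In both cases, \eqref{Eq:Mayer} shows that $\val\theta_H>\epsilon$ whenever $H$ has an edge. The graph with no edges contributes a unit in the first case, and a unit times $1-z_i$ in the second.
\end{proof}

For larger $I$, the leading term factors over the following intervals.

\begin{definition}
A \emph{block} of a set $I\subseteq\{1,\ldots,g\}$ is either an even run, or a maximal interval made up of consecutive odd runs joined by bridges of length exactly $2\epsilon$.
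\end{definition}

The blocks partition $I$. To each block $B$ we attach a polynomial $Z_B$ over $k$ in variables $y_i$, for $i\in B$, and we set $Z_I=\prod_BZ_B$. We also give each $i\in I$ a weight $\omega_i$. The weights are $1,0,1,\ldots,0,1$ along an odd run and $\frac12,\ldots,\frac12$ along an even run. Their sum $\omega(I)$ is an integer.

If $|k|\geq 3$, the blocks are just the maximal intervals of $I$ whose internal bridges have length zero. In this case we use the coordinate $y_i=z_i$, and we define $Y=k^\times$ and
\[
Z_B=\sum_{J\subseteq B}\ \prod_{i\in J}(-y_i)\prod_{i,i+1\in J}\bar q_{i,i+1}.
\]
If $k=\FF_2$, call a graph with vertex set $B$ \emph{admissible} if its edges join consecutive integers, its isolated vertices have weight $1$, and its vertices of degree two have weight $0$. In this case we use the coordinate $y_i=(z_i-1)/\pi$, and we define $Y=k$ and
\[
Z_B=\sum_{H\text{ admissible}}\ \prod_{i\text{ isolated in }H}y_i.
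\]
In both cases $Z_B$ has degree at most one in each variable, and it depends on $B$ but not on the rest of $I$.

\begin{proposition}\label{Prop:Leading}
Suppose that $y_i$ is integral for all $i\in I$. Then $\pi^{-\omega(I)}\theta(z)$ is integral, with residue $Z_I(\bar y)$.
\end{proposition}

\begin{proof}
Suppose $|k|\geq 3$. The terms of $\theta(z)$ with nonzero residue are those in which $n$ is the indicator function of a subset of $I$. By Lemma~\ref{Lem:Periods}(2), for $i\neq j$ we have $\bar q_{ij}=1$ unless $\gamma_i$ and $\gamma_j$ meet. The formula follows.

Suppose $k=\FF_2$, and set $\omega_i=0$ for $i\notin I$. By Lemma~\ref{Lem:Periods}(2),
\begin{equation}\label{Eq:Weights}
\val(q_{ij}-1)\geq(\omega_i+\omega_j)\epsilon\quad\text{for } i\neq j.
\end{equation}
Indeed, the left side is at least $2\epsilon$ except across a pointless bridge, where it is $\epsilon$ and $\omega_i+\omega_j\leq 1$. For $i,j\in I$, equality holds exactly when $i$ and $j$ are consecutive elements of a block. Now \eqref{Eq:Mayer} gives
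\[
\val\theta_H\ \geq\ \epsilon\Big(\#\{i\in I\text{ isolated}\}+\sum_i\omega_i\deg_H(i)\Big)\ \geq\ \epsilon\,\omega(I).
\]
For equality throughout, all edges must have both endpoints in $I$ and give equality in \eqref{Eq:Weights}, isolated vertices in $I$ must have weight $1$, and vertices of degree two must have weight $0$. That is, the edges of $H$ must form one admissible graph on each block.

For such an $H$ we have $\bar\chi_H=1$. Each $(q_{ij}-1)/\pi^{\omega_i+\omega_j}$ with $ij\in H$ is a unit of $K$, so its residue is $1$ as well. Hence $\pi^{-\omega(I)}\theta_H$ reduces to the product of $\bar y_i$ over the isolated vertices in $I$.
\end{proof}

Let $B$ be a block with least element $j$, and put $B'=B\smallsetminus\{j\}$. The substitution $z_{j+1}\mapsto q_{j,j+1}z_{j+1}$ multiplies $\bar y_{j+1}$ by $\bar q_{j,j+1}$ if $|k|\geq 3$, and adds the residue of $(q_{j,j+1}-1)/\pi$ to it if $k=\FF_2$. Let $Z^*_{B'}$ be the result of this substitution in $Z_{B'}$. If $B'$ is empty, then $Z_{B'}=Z^*_{B'}=1$.

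\begin{lemma}\label{Lem:Residues}
Let $B$ be a block with least element $j$.
\begin{enumerate}
\item There is a point $\eta\in Y^B$ with $Z_B(\eta)\neq 0$.
\item Suppose $B$ is not an even run. Then there is a point $\eta\in Y^B$ at which $Z_{B'}$ and $Z^*_{B'}$ are nonzero, and such that setting $y_i=\eta_i$ for $i\in B'$ turns $Z_B$ into a nonzero multiple of $y_j-\eta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero polynomial of degree less than $|Y|$ in each variable does not vanish identically on a product of copies of $Y$. Since $|Y|\geq 2$, part (1) holds once we know that $Z_B\neq 0$.

Suppose $|k|\geq 3$. Then $Z_B$, $Z_{B'}$, and $Z^*_{B'}$ have constant term $1$, and
\[
Z_B=Z_{B'}-y_jZ^*_{B'}.
\]
For (2) it suffices to find a point of $Y^{B'}$ where $Z_{B'}Z^*_{B'}\neq 0$, and then to let $\eta_j$ be the value of $Z_{B'}/Z^*_{B'}$ there. If $|k|\geq 4$, such a point exists because the product has degree at most $2<|Y|$ in each variable.

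If $k=\FF_3$, then $B'$ is empty or an even run, and $\bar q_{i,i+1}=-1$ across each pointless bridge by Lemma~\ref{Lem:Periods}(2). So it is enough to show that $Z_R$ has no zero on $\{\pm1\}^R$ when $R$ is an even run. Let $i=\min R$ and $R''=R\smallsetminus\{i,i+1\}$. Then
\[
Z_R=(1-y_i)Z_{R''}-(1+y_i)\,y_{i+1}Z^*_{R''},
\]
where $Z^*_{R''}$ is $Z_{R''}$ with the sign of its first variable changed. Exactly one of $1-y_i$ and $1+y_i$ is nonzero, so the claim follows by induction.

Finally, suppose $k=\FF_2$. The only admissible graph on an even run is the perfect matching, so its polynomial is $1$. Otherwise $B$ begins with an odd run $\{j,\ldots,j+2p\}$. In an admissible graph with $j$ isolated, the weights force $j+1$ to be matched with $j+2$, then $j+3$ with $j+4$, and so on, with no edge leaving this run. On the remaining runs the graph is an arbitrary admissible one. Hence the coefficient of $y_j$ in $Z_B$ is $Z_{B'}$, and by induction both polynomials are nonzero. Also $Z^*_{B'}=Z_{B'}$. Indeed, the substitution is trivial unless $\beta_j$ is pointless, and in that case $j+1$ lies in an even run of $B'$, so $y_{j+1}$ does not occur. Choose a point of $Y^{B'}$ where $Z_{B'}\neq 0$, and solve the linear equation $Z_B=0$ for $\eta_j\in k$.
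\end{proof}

\subsection{Translates of the theta divisor}\label{Sec:Test}

We apply $\xi_i$ to classes on $C$ through tropicalization. By Lemma~\ref{Lem:Periods}(1), $\xi_i(\kappa+[t])=\xi_i(\kappa)+\val t_i$.

We claim that $\xi_i(\kappa)=0$. Let $E$ be a sum of $g-1$ points, one retracting to a general point of $\gamma_j$ for each $j\neq i$. Then $\xi_i(E)=0$. Write $[E]=\kappa+[z]$ with $0\leq\val z_j<L_j$ for all $j$. We have $\theta(z)=0$, and $\val z_j\neq 0$ for $j\neq i$. Lemma~\ref{Lem:Small} forces $\val z_i=0$, which proves the claim.

Now fix a rational class $[D]$ of degree $d$ and representatives $\xi_i\in\Lambda$ of $\xi_i(D)$. The lifts of $[D]$ are the classes
\[
\cD_t=\kappa+[t]-(g-1-d)Q,\qquad t\in(K^\times)^g,\quad \val t_i=\xi_i,
\]
and likewise over extensions of $K$.

A \emph{test divisor} is a divisor $A$ of degree $g-1-d$ on $\Omega$, each of whose points lies over some loop. Extend $u_i$ multiplicatively to divisors, and define the \emph{level} of $A$ at $i$ to be $c_i(A)=\val u_i(A)/m_i$. If no point of $A$ lies over $\gamma_i$, then Lemma~\ref{Lem:Periods}(3) shows that $c_i(A)$ is the degree of the part of $A$ over $\gamma_1,\ldots,\gamma_{i-1}$, and that
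\begin{equation}\label{Eq:Level}
u_i(A)\approx\mu_i^{c_i(A)}.
\end{equation}
For $c\in\RR$, let $\nu_j(c)=-\lfloor(\xi_j+cm_j)/L_j\rfloor$. Put
\[
z_i^A=t_i\,u_i(A)\prod_jq_{ij}^{\nu_j(c_j(A))},\qquad I(A)=\{\,i\mid\xi_i+c_i(A)m_i\in L_i\ZZ\,\}.
\]
Then $0\leq\val z_i^A<L_i$, and $\val z_i^A=0$ exactly when $i\in I(A)$. By \eqref{Eq:Riemann},
\begin{equation}\label{Eq:Test}
\cD_t+A\ \text{is effective}\iff\theta(z^A)=0.
\end{equation}

\section{Lifting divisors}

We first construct local equations for $W^r_d(C)$ and compute their reductions. In Sections~\ref{Sec:Local} and~\ref{Sec:Reduction}, the chain $\Gamma$ is Brill-Noether general, $[D]$ is rational, and $T$ is an odd tableau for $(D,r)$.

Let $B_x$ be the block of $S_{c(x)}$ containing $T(x)$. It is not an even run. The entries in the boxes adjacent to $x$ lie in $S_{c(x)\pm1}$, and hence outside the interval $B_x$. Moving one entry at a time, we may therefore assume that $T(x)=\min B_x$ for all $x$.

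\subsection{Local equations}\label{Sec:Local}

For each box $x$, choose points $p_x$ and $p'_x$ over $\gamma_i$, where $i=T(x)$, with $\val u_i(p_x)=m_i/3$ and $\val u_i(p'_x)=2m_i/3$. We may take them all to be rational over a finite Galois extension $K'$ of $K$. Their images in $C$ are distinct, since $T$ is injective. For $0\leq a\leq r$, set
\[
E_a=\sum_{a'<a}p'_{(a',0)}+\sum_{a'>a}p'_{(a',s-1)},\qquad F_a=\sum_{b=0}^{s-1}p_{(a,b)}.
\]
These have degrees $r$ and $s$, so we have test divisors
\[
A_{(a,b)}=F_a-E_a-p_{(a,b)},\qquad A'_a=F_a-E_a-p'_{(a,0)}.
\]
The $A_x$ are variants of the divisors in \cite[Prop.~2.7]{CJP15}. The $A'_a$ determine an open set on which the corresponding theta divisors cut out $W^r_d(C)$ exactly.

\begin{lemma}\label{Lem:Equations}
Let $\cD$ be a divisor of degree $d$ on $C_{K'}$ such that none of the classes $\cD+A'_a$ is effective. Then $\cD$ has rank at most $r$, with equality if and only if the class $\cD+A_x$ is effective for every box $x$.
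\end{lemma}

\begin{proof}
The class $\cD-E_0-p'_{(0,0)}$ is not effective, so the rank is at most $r$. If the rank is $r$, then each class $\cD-E_a$ is effective, and so is each $\cD+A_x$.

Conversely, suppose all of the classes $\cD+A_x$ are effective. The divisor $\cD+F_a-E_a$ has degree $g$. Since $\cD+A'_a$ is not effective, it has a unique nonzero section $f_a$ up to scaling, and $f_a$ does not vanish at $p'_{(a,0)}$. By assumption, $f_a$ vanishes at each of the distinct points of $F_a$, so it is a section of $\cD-E_a$. As a section of $\cD$, it vanishes at $p'_{(a',0)}$ for $a'<a$ but not for $a'=a$. Hence $f_0,\ldots,f_r$ are linearly independent.
\end{proof}

\subsection{Reduction of the local equations}\label{Sec:Reduction}

For each $a$, consider the path of boxes $x_0,\ldots,x_{r+s-1}$ that goes straight from $(0,0)$ to $(a,0)$, then to $(a,s-1)$, and then to $(r,s-1)$. Write $n_e=c(x_e)$ and $i_e=T(x_e)$, with $i_{-1}=0$ and $i_{r+s}=g+1$, and let
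\[
J_e=\{\,i\mid i_{e-1}<i<i_{e+1}\,\}.
\]
The box $x_e$ is near every element of $J_e$. Neither $i_{e-1}$ nor $i_{e+1}$ lies in $S_{n_e}$, so $J_e\cap S_{n_e}$ is a union of blocks of $S_{n_e}$. We call the blocks that arise in this way, for some $a$ and $e$, \emph{relevant of level $n_e$}. In particular, $B_x$ is relevant of level $c(x)$.

\begin{lemma}\label{Lem:Disjoint}
Two relevant blocks that meet have the same level and are equal. The only entry of $T$ in $J_e\cap S_{n_e}$ is $i_e$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{Lem:Near}. If $T(x)\in J_e\cap S_{n_e}$, the same lemma shows that $c(x)=c(x_e)$. If $x\neq x_e$, then $x$ is smaller than $x_e$ in both coordinates, or larger in both. This gives $T(x)\leq i_{e-1}$ or $T(x)\geq i_{e+1}$, a contradiction.
\end{proof}

For $i$ in a relevant block of level $n$, we may therefore define
\[
z_i=t_i\,\mu_i^{n}\prod_jq_{ij}^{\nu_j(n)}.
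\]
This is $t_i$ times a constant in $K^\times$, and it is a unit exactly when $\val t_i=\xi_i$. As before, let $y_i=z_i$ if $|k|\geq 3$, and $y_i=(z_i-1)/\pi$ if $k=\FF_2$. The next proposition shows that these coordinates serve for all of our test divisors at once.

\begin{proposition}\label{Prop:Reduction}
Let $A$ be one of the divisors $A_x$ or $A'_a$. Let $t$ be a point over a complete extension of $K'$, with $\val t_i=\xi_i$ for all $i$ and with all $y_i$ integral. Then $\pi^{-\omega(I(A))}\theta(z^A)$ is integral. Its residue is the value at $\bar y$ of a product, independent of $t$, of factors of the following kinds:
\begin{enumerate}
\item $Z_B$, where $B$ is a relevant block containing no entry of $T$;
\item $Z_{B'}$ or $Z^*_{B'}$, where $B$ is a relevant block containing an entry of $T$;
\item exactly one factor $Z_{B_x}$ if $A=A_x$, and no such factor if $A=A'_a$.
\end{enumerate}
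\end{proposition}

\begin{proof}
Use the path for the row $a$ that defines $A$. Let $x_{e_0}$ be $(a,b)$ if $A=A_{(a,b)}$, and $(a,0)$ if $A=A'_a$. For $e\neq e_0$, the divisor $A$ has one point over the loop $i_e$. Its coefficient is $n_{e+1}-n_e$ if $e<e_0$, and $n_e-n_{e-1}$ if $e>e_0$. So the levels of $A$ are as follows.
\begin{itemize}
\item For $e\leq e_0$, the level is $n_e$ when $i_{e-1}<i<i_e$. For $e\geq e_0$, it is $n_e$ when $i_e<i<i_{e+1}$.
\item The level at $i_e$ is strictly between $n_e$ and $n_{e+1}$ if $e<e_0$, and strictly between $n_{e-1}$ and $n_e$ if $e>e_0$.
\item The level at $i_{e_0}$ is $n_{e_0}$ if $A=A_x$, and $n_{e_0}-\frac13$ if $A=A'_a$.
\end{itemize}
If $A$ has a point over the loop $i_e$, then $0<|c_{i_e}(A)-n_e|<1$. Since $i_e\in S_{n_e}$, it follows that $i_e\notin I(A)$. The remaining loops fall into maximal intervals $J$. Each of these is, for some $e$, the part of $J_e$ before $i_e$, the part of $J_e$ after $i_e$, or all of $J_e$, and has constant level $n_e$. The third possibility occurs exactly when $A=A_x$ and $e=e_0$.

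Fix such an interval $J$, and write $n=n_e$ and $B=B_{x_e}$. Then $I(A)\cap J=S_n\cap J$. By Lemma~\ref{Lem:Disjoint} and the normalization $i_e=\min B$, this set is a union of relevant blocks containing no entry of $T$, together with $B'$ in the second case and $B$ in the third. Deleting $i_e$ cannot merge $B'$ with the next block, because the last run of $B'$ is either even or equal to the last run of $B$. Hence $Z_{I(A)}$ is the product of the polynomials of these pieces.

It remains to compare $z_i^A$ with $z_i$ for $i\in S_n\cap J$. By \eqref{Eq:Level} and Lemma~\ref{Lem:Periods}(2),
\[
z_i^A/z_i\ \approx\prod_{j=i\pm1}q_{ij}^{\nu_j(c_j(A))-\nu_j(n)}.
\]
The exponent is zero if $j\in J$. It is also zero if $j=i_{e\pm1}$. Indeed, in that case $\xi_j+n_{e\pm1}m_j\in L_j\ZZ$, while $c_j(A)$ and $n$ lie strictly on the same side of $n_{e\pm1}$, within distance $1$ of it.

The only other possibility is $j=i_e\notin J$, and then the exponent is $0$ or $1$. If $i\notin B$, then $i$ and $j$ lie in different blocks of $S_n$. The bridge between them is then longer than $\epsilon$, so $q_{ij}\approx 1$. If $i\in B$, then $i=\min B'$, and $z_i^A\approx z_i$ or $z_i^A\approx q_{i-1,i}z_i$. The latter replaces $Z_{B'}$ by $Z^*_{B'}$. Multiplying $z_i$ by a constant $\approx1$ does not change $\bar y_i$, so the result follows from Proposition~\ref{Prop:Leading}.
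\end{proof}

\subsection{Chains that are not Brill-Noether general}

When \eqref{Eq:General} fails, two local equations can impose conflicting conditions on the same coordinate.

\begin{proposition}\label{Prop:Special}
Suppose $\Gamma$ is the skeleton of a totally split curve over $K$ and is not Brill-Noether general. Then there are a totally split curve over $K$ with skeleton $\Gamma$ and a rational class of positive rank that has no lift of positive rank to this curve.
\end{proposition}

\begin{proof}
Among the indices violating \eqref{Eq:General}, choose $i$ with $\tau=\tau_i$ minimal. Let $[D]$ be the rational class of degree $g+1-\tau$ with
\[
i-b\in S_{\tau-1-b}\quad\text{and}\quad i+b\in S_{b-1}\qquad\text{for } 0\leq b<\tau,
\]
and with $j\in S_1$ for $j\leq i-\tau$ and $j\in S_{\tau-1}$ for $j\geq i+\tau$. The two conditions on $i$ agree because $\tau m_i\in L_i\ZZ$. The rows $(i-\tau+1,\ldots,i)$ and $(i,\ldots,i+\tau-1)$ form a tableau for $(D,1)$, so $D$ has positive rank.

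Let $C$ be totally split with skeleton $\Gamma$. Choose $p_j$ over $\gamma_j$ retracting to the midpoint of $\Sigma\cap\alpha_j$, and consider the test divisors
\[
A=p_{i-\tau+1}+\cdots+p_{i-1}-p_{i+\tau-1},\qquad A^*=p_{i+1}+\cdots+p_{i+\tau-1}-p_{i-\tau+1}.
\]
Their levels at $i$ are $\tau-1$ and $-1$. We claim that $I(A)=I(A^*)=\{i\}$. Compare the level at $j\neq i$ with the integer $n$ for which we prescribed $j\in S_n$. The difference is nonzero and has absolute value at most $1$, except at $j=i+b$ for $A$ and at $j=i-b$ for $A^*$, where $0<b<\tau-1$. There its absolute value is $\tau-b$. If $(\tau-b)m_j\in L_j\ZZ$, then $\tau_j\leq\tau-b\leq\min\{j,g+1-j\}$, contrary to the choice of $i$. This proves the claim.

If $\cD_t$ has positive rank, then $\cD_t+A$ and $\cD_t+A^*$ are effective. By \eqref{Eq:Test} and Lemma~\ref{Lem:Small}, $z_i^A\approx 1\approx z_i^{A^*}$. Taking the quotient eliminates $t$ and gives
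\begin{equation}\label{Eq:Relation}
\mu_i^{\tau}\,q_{ii}^{-N}\,q_{i,i-1}^{N'}\,q_{i,i+1}^{N''}\approx 1.
\end{equation}
Here the integers $N,N',N''$ do not depend on $C$, and $N=\tau m_i/L_i$ is prime to $\tau$. It remains to find a curve for which \eqref{Eq:Relation} fails.

Choose the coordinate with $\alpha_i^+=0$ and $\alpha_i^-=\infty$, so that $\sigma_i(z)=\varrho z$. Any other axis of $\gamma_i$ is reached from $\Sigma\cup\alpha_i$ across a lift of a bridge that is disjoint from $\Sigma\cup\alpha_i$. So it lies at distance greater than $\epsilon$. As in the proof of Lemma~\ref{Lem:Periods}, we obtain
\[
q_{ii}\approx\varrho,\qquad\mu_i\approx P/Q,\qquad q_{ij}\approx\sigma_j(z)/z\quad\text{for } j=i\pm1,
\]
where $z$ retracts to the interior of the edge of $\alpha_j$ preceding $\Sigma\cap\alpha_j$.

Let $\delta$ and $\delta'$ be units of $K$. Replace $\varrho$ by $\delta\varrho$ and $P$ by $\delta'P$, and conjugate $\sigma_1,\ldots,\sigma_{i-1}$ by $z\mapsto\delta'z$. This map fixes $\alpha_i$ pointwise, and the parts of the tree $\Sigma\cup\alpha_1\cup\cdots\cup\alpha_g$ on the two sides of $\alpha_i$ are attached to it at different points. So this tree is unchanged up to isometry, and the translation lengths are unchanged. The points of the axes $\alpha_j$ at distance $\ell_j/2$ from $\Sigma$ still bound $2g$ disjoint discs that are paired by the generators. Thus we obtain a Schottky group over $K$ whose Mumford curve is totally split with skeleton $\Gamma$.

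Up to $\approx$, this operation multiplies the left side of \eqref{Eq:Relation} by $(\delta')^{\tau}\delta^{-N}$. That can be any unit of $K$, since $N$ is prime to $\tau$. There is a unit $\not\approx1$, namely one with residue different from $1$ if $|k|\geq 3$, and $1+\pi$ if $k=\FF_2$. So \eqref{Eq:Relation} fails for $C$ or for the modified curve.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{Prop:Necessary}. Assume (3), and use the notation of Sections~\ref{Sec:Local} and~\ref{Sec:Reduction}.

The relevant blocks are pairwise disjoint, and those containing an entry of $T$ are the $B_x$. Choose residues $\eta_i\in Y$ by Lemma~\ref{Lem:Residues}(2) on each $B_x$, and by Lemma~\ref{Lem:Residues}(1) on every other relevant block. For each $i$ that is not an entry of $T$, fix $t_i\in K^\times$ of valuation $\xi_i$, in such a way that $y_i$ is integral with residue $\eta_i$ if $i$ lies in a relevant block.

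Let the remaining coordinates $y_{T(x)}$ range over the $K$-affinoid $\cU$ defined by $|y_{T(x)}|=1$ if $|k|\geq 3$, and by $|y_{T(x)}|\leq 1$ if $k=\FF_2$. Then $t\mapsto\cD_t$ is a morphism $\cU\to\Pic_d(C)^{\an}$, defined over $K$, whose image tropicalizes to $[D]$.

Each $f_A=\pi^{-\omega(I(A))}\theta(z^A)$ is an analytic function on $\cU_{K'}$. Apply Proposition~\ref{Prop:Reduction} at the Gauss point of $\cU_{K'}$. It shows that $f_A$ has integral coefficients. By the choice of $\eta$, each $f_{A'_a}$ reduces to a nonzero constant, and each $f_{A_x}$ reduces to a nonzero constant times $y_{T(x)}-\eta_{T(x)}$. So the $f_{A'_a}$ have no zeros. By Hensel's Lemma, the $f_{A_x}$ have exactly one common zero in $\cU(K')$, and their Jacobian matrix is invertible there.

By \eqref{Eq:Test} and Lemma~\ref{Lem:Equations}, this zero is the only point of $\cU(K')$ at which $\cD_t$ has rank $r$. That description does not involve the auxiliary points, so the zero is fixed by $\operatorname{Gal}(K'/K)$. It therefore lies in $\cU(K)$, and gives a lift of $[D]$ of rank exactly $r$.

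Finally, the $(r+1)s$ divisors $W^0_{g-1}(C)-A_x$ meet transversally at this lift, so their intersection is smooth of dimension $g-(r+1)s$ there. Each of them contains $W^r_d(C)$ as a subscheme \cite[Cor.~3.3]{CJP15}. Every component of the determinantal locus $W^r_d(C)$ has dimension at least $g-(r+1)s$ \cite[\S IV.3]{ACGH85}. Hence $W^r_d(C)$ coincides with the intersection near the lift, and is smooth there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Assume (2), and let $[D]$ be a rational class of degree $d$ and rank $r$. Suppose first that $r=-1$ or $r\leq d-g$. Then any lift $\cD_t$ has rank at least $r$ by Riemann-Roch, and at most $r$ by the specialization lemma \cite{Bak08,AB15}. Otherwise, Proposition~\ref{Prop:Tableaux} provides a tableau for $(D,r)$. It is odd, because every run has one element. Theorem~\ref{Thm:Criterion} then gives a lift of rank $r$.

Conversely, assume (1). By Proposition~\ref{Prop:Special}, $\Gamma$ is Brill-Noether general. For $i<g$, the class of $w_i$ has degree one and rank zero, so it lifts to the class of a point of $C(K)$. This point retracts to $\beta_i$, by \eqref{Eq:Bridge}. Hence no bridge is pointless.
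\end{proof}

Corollary~\ref{Cor:Four} follows, since there are no pointless bridges when $|k|\geq 4$.

\end{document}
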